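\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{On the Free Energy Monte Carlo algorithm at fixed increment:\\ exact entropy and tunneling times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thill's {\em Free Energy Monte Carlo}\/ algorithm, a Wang--Landau algorithm with constant increment $\epsilon$, was designed to give the entropy in the limit $\epsilon\to0$. I analyse it without this limit on the infinite-range ferromagnet with $N$ spins. A run determines the entropy exactly for every $\epsilon>0$, although the usual time average is wrong by order $N\ln N$ at fixed $\epsilon$. For all $\epsilon\ge(\ln N)^8/N$ the mean tunneling time is $(2+o(1))N^2$ steps, and I find the limit law of the round trips. Exact entropy sampling needs $N^2\ln N$ steps, and every fixed ensemble at least $(4-o(1))N^2$. Level-dependent increments reduce the tunneling time to $O(N^{3/2}\ln N)$.
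\end{abstract}

\maketitle

\section{Introduction}

Canonical Monte Carlo simulations fail when high barriers separate the important parts of configuration space. Multicanonical and entropy sampling \cite{BN,Lee} cross the barriers by giving all energies the same probability. The weights that achieve this are determined by the entropy, which is not known in advance.

Thill \cite{T97} proposed to learn the entropy during the run. His {\em Free Energy Monte Carlo}\/ (FEMC) algorithm adds $\epsilon$ to the estimated entropy of the current energy level at every step. The same idea underlies the Wang--Landau algorithm \cite{WL} and metadynamics \cite{LP}. For the infinite-range ferromagnet, Thill expanded the stationary master equation in $\epsilon$. He concluded that the time-averaged estimate tends to the true entropy if first $t\to\infty$ and then $\epsilon\to0$. His simulations with $N$ spins suggested errors of order $\epsilon$. They also gave tunneling times close to $N^2$, which he attributed to a random walk in energy.

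Convergence has since been proved for increments that decrease to zero \cite{LLC,FJKLS}. For constant increments, fluctuations of order $\sqrt\epsilon$ were found in \cite{ZB}, and a flat histogram is known to be reached in finite time \cite{JR}. The closest work is that of Jourdain, Leli\`evre and Zitt \cite{JLZ}. They treat a continuous-time walk on a fixed number of levels, with rates exponential in the weights, and prove that its time averages are unbiased. Their proof uses a symmetric product form of the stationary law, which is not available for the FEMC algorithm.

Tunneling times are best understood for fixed weights. On the infinite-range ferromagnet, flat-histogram sampling with the exact entropy needs a time of order $N^2\ln N$ \cite{Wu}, and the weights can be optimised for speed \cite{THT}. Dayal {\em et al}\/ \cite{Dayal} observed numerically, on two-dimensional models, that large increments shorten the tunneling time. Exit times of the adaptive algorithm have been derived for a three-state model \cite{Eff}. I know of no determination of its tunneling time for a spin system of growing size.

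At fixed $\epsilon$ the energy performs a kind of ``true'' self-avoiding walk \cite{APP}. I take from that subject the idea of following each pair of neighbouring sites on its own clock \cite{Toth,TV}, and the picture of coalescing local-time profiles \cite{TW}. The time scale (length)$^{3/2}$ is familiar there for homogeneous walks \cite{Toth,TV,EL}. Two features of the FEMC algorithm need new arguments. Discrete time makes neighbouring pairs dependent, and the proposal probabilities degenerate near the ground state.

In this paper, I treat Thill's discrete-time algorithm on the model for which he derived his result. In the next section, I solve the master equation for each entropy difference and remove the limit $\epsilon\to0$ (Theorem 1). In the third section, I determine the error of the time average (Theorem 2) and the tunneling time (Theorem 3), and lower the tunneling exponent from $2$ to at most $3/2$ (Theorem 4). The last section collects the results and their limitations.

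\section{The algorithm at fixed increment}

\subsection{The algorithm}

Let the energy levels be $m=0,\dots,n$. Level $m$ contains $\omega_m$ configurations and has entropy $S_0(m)=\ln\omega_m$. Put
\[
a(v)=\frac1{1+e^{-v}},
\]
and fix $\epsilon>0$ and integers $1\le k_m\le N$. The run starts from any configuration, with estimates $S(m;0)=0$. If the level at time $t$ is $m_t$, the next step is:
\begin{enumerate}
\item Choose a spin uniformly at random. Let $m'$ be the level that flipping it would give.
\item Flip it with probability $a\big(S(m_t;t)-S(m';t)\big)$.
\item Add $\epsilon/k_{m_t}$ to the estimate of level $m_t$.
\end{enumerate}
The case $k_m\equiv1$, which I call {\em uniform}, is Thill's algorithm at $\beta=0$. The sign in step 2 is the one required by the detailed balance condition of \cite{T97} and used in the convergence argument there. Time is counted in attempted flips.

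\subsection{Stationary regime and convergence}

\subsubsection{The infinite-range ferromagnet}

Let $N=2n\ge4$. The energy increases with the number $m$ of minority spins, which labels the levels. Level $0$ consists of the two ground states. From level $m$, the proposed move goes down with probability $q_m$ and up with probability $p_m$, where
\[
q_m=m/N\quad(m<n),\qquad q_n=1,\qquad p_m=1-q_m .
\]
Counting the flips that connect two adjacent levels gives
\begin{equation}\label{db}
\omega_{m-1}p_{m-1}=\omega_mq_m .
\end{equation}
I write $r_m=1/p_{m-1}+1/q_m$. Then $r_m\le2N/m$ and $\sum_{m=1}^nr_m\sim N\ln N$.

\subsubsection{Decomposition into links}

Call $H(m)=S(m;t)/\epsilon$ the {\em height}\/ of level $m$. I draw all random numbers in advance, in the manner of \cite{DF}. To each level $m$ and each height $y\in\Z/k_m$, negative heights included, attach a {\em card}. It is an up-card with probability $p_m$ and a down-card otherwise. It also carries a number $\zeta$ with $\Pb(\zeta\le v)=a(v)$, and its {\em reach}\/ is $y+\zeta/\epsilon$. All these variables are independent. The cards of level $m$ form {\em stack}\/ $m$.

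At level $m$ the walker reads the card at height $H(m)$. It moves in the direction shown if and only if the height of the target level is less than the reach. No card is read twice, so this reproduces the algorithm.

{\em Link}\/ $m$ joins levels $m-1$ and $m$. Its state consists of $x=H(m-1)$, $y=H(m)$ and a side: {\em lower}\/ if $m_t<m$, {\em upper}\/ otherwise. The state changes only at steps taken from one of these two levels:
\begin{itemize}
\item On the lower side, card $x$ of stack $m-1$ is read and $x$ grows by $1/k_{m-1}$. The side switches if this is an up-card with reach greater than $y$.
\item On the upper side, card $y$ of stack $m$ is read and $y$ grows by $1/k_m$. The side switches if this is a down-card with reach greater than $x$.
\end{itemize}
I call a card {\em accepted}\/ by the link if it switches the side. The path of link $m$ is thus a function of stacks $m-1$ and $m$ alone. Neighbouring links are dependent because they share a stack.

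\medskip\noindent{\bf Lemma 1.} {\em Each link has a doubly infinite path that is determined by its two stacks and is covariant under integer shifts of all heights. Almost surely, the actual path coincides with it from some time on.}

\smallskip\noindent{\em Proof.} Call an integer $h$ a {\em renewal}\/ if the following hold:
\begin{itemize}
\item all cards of the two stacks below $h$ have reach less than $h$;
\item the lower card at $h$ is an up-card with reach in $(h,h+1/k_m)$;
\item the upper card at $h$ is a down-card with reach greater than $h+1$.
\end{itemize}
This has positive probability, since $\zeta$ has exponential tails. By the ergodic theorem, renewals have positive density in both directions.

Consider a path started with $x,y\le h$. If it reads the lower card $h$ first, it accepts that card, rejects the remaining upper cards below $h$, and accepts the upper card $h$. If it reads the upper card $h$ first, it accepts that card and then rejects all remaining lower cards up to and including $h$. In both cases it arrives at $(h+1/k_{m-1},\,h+1/k_m,\,\text{lower})$. Joining the pieces between consecutive renewals gives the required path. $\Box$

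\medskip
On this path, let $\Phi_m(x)$ be the value of $y$ when the lower card $x$ is read, and $\Psi_m(y)$ the value of $x$ when the upper card $y$ is read. Both maps are nondecreasing, and
\begin{equation}\label{inv}
\Phi_m(x)\le y\iff x<\Psi_m(y),
\end{equation}
because both sides say that card $x$ is read before card $y$.

Consecutive renewals have ratio tending to one. Hence all heights tend to infinity with ratios tending to one, and level $m$ receives the fraction $k_m/K$ of the time, where $K=\sum_mk_m$. In the uniform case the histogram is therefore exactly flat, for every $\epsilon$.

At late times, when the walker is about to read card $h$ of stack $l$, the heights are
\begin{equation}\label{profile}
H(l)=h,\qquad H(m)=\Phi_m(H(m-1))\ \ (m>l),\qquad H(m-1)=\Psi_m(H(m))\ \ (m\le l).
\end{equation}
I call this the {\em profile through}\/ $(l,h)$. The ergodic theorem for the shift of the stacks now shows that time averages of integrable functions of the level and the height differences converge almost surely. Their limits are expectations in the profiles (\ref{profile}).

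\subsubsection{The master equation of a link}

Let the increments be uniform, and write $p=p_{m-1}$, $q=q_m$, $r=r_m$ and $u=x-y$. On the link's own clock, $(u,\text{side})$ is an irreducible Markov chain. Try the weights $\nu(u)$ at $(u,\text{lower})$ and $\nu(u-1)$ at $(u,\text{upper})$. The two stationarity equations are
\begin{align*}
\nu(u+1)&=\nu(u)\,[1-p\,a(\epsilon u)]+\nu(u+1)\,q\,a(-\epsilon(u+2)),\\
\nu(u)&=\nu(u)\,p\,a(\epsilon u)+\nu(u+1)\,[1-q\,a(-\epsilon(u+2))].
\end{align*}
Both are solved by
\begin{equation}\label{nu}
\frac{\nu(u+1)}{\nu(u)}=\frac{1-p\,a(\epsilon u)}{1-q\,a(-\epsilon(u+2))}.
\end{equation}
This $\nu$ is summable. Once normalised, it is the exact law of $x-\Phi_m(x)$.

Put $u_m^*=\epsilon^{-1}\ln(q/p)$. By (\ref{db}), $\epsilon u_m^*=S_0(m-1)-S_0(m)$. The increasing function $f(v)=p\,a(v)-q\,a(-v)$ satisfies, for $d\ge0$,
\[
\pm f(\epsilon u_m^*\pm d)=\frac{pq\,|e^{\pm d}-1|}{p+qe^{\pm d}}\ge\frac{1-e^{-d}}r .
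\]
Let $w\ge1$ be an integer and $\gamma=(1-e^{-\epsilon w})/r$. Then (\ref{nu}) gives $\nu(u+1)\le e^{-\gamma}\nu(u)$ for $u\ge u_m^*+w$, and $\nu(u)\le e^{-\gamma}\nu(u+1)$ for $u+2\le u_m^*-w$. Applying these bounds $w$ times and summing,
\begin{equation}\label{tail}
\nu\big(|u-u_m^*|\ge2w+1\big)\le2\exp\Big(-\frac{\min(\epsilon w^2,w)}{2r_m}\Big).
\end{equation}
In particular, as $\epsilon\to0$, the difference $\epsilon u$ concentrates at the true entropy difference with spread $O(\sqrt{\epsilon r_m})$.

\subsubsection{The true entropy at every increment}

No limit in $\epsilon$ is needed if one averages the acceptance probabilities rather than the estimates. Define
\[
A^\uparrow_j(t)=\sum_{s<t:\ m_s=j-1}a\big(S(j-1;s)-S(j;s)\big),\qquad
A^\downarrow_j(t)=\sum_{s<t:\ m_s=j}a\big(S(j;s)-S(j-1;s)\big),
\]
\begin{equation}\label{est}
\hat S(m;t)=\sum_{j=1}^m\ln\frac{A^\downarrow_j(t)}{A^\uparrow_j(t)} .
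\end{equation}
This has the form of Bennett's acceptance ratio \cite{Ben} and is related to the broad histogram relation \cite{OPH}. It uses only the sequence of levels and the running estimates. Although the weights never settle, it remains exact.

\medskip\noindent{\bf Theorem 1.} {\em For every $\epsilon>0$ and every choice of the $k_m$, almost surely $\hat S(m;t)\to S_0(m)-S_0(0)$ for all $m$. The error multiplied by $\sqrt t$ converges in law to a centred Gaussian. For uniform increments, its variance is at most}
\begin{equation}\label{var}
(1+e^{\epsilon/2})(n+1)\sum_{j=1}^mr_j=O\big((1+e^{\epsilon/2})N^2\ln N\big).
\end{equation}

\noindent{\em Proof.} Let $U_j$ and $V_j$ count the upward and downward crossings of link $j$, so that $|U_j-V_j|\le1$. The processes
\[
Z_j^\uparrow=U_j-p_{j-1}A_j^\uparrow,\qquad Z_j^\downarrow=V_j-q_jA_j^\downarrow
\]
are martingales with bounded increments, and hence are $o(t)$. By the ergodic theorem, $p_{j-1}A_j^\uparrow/t$ has a constant limit $\kappa_j>0$. Therefore $U_j/t$, $V_j/t$ and $q_jA_j^\downarrow/t$ have the same limit. So $A_j^\downarrow/A_j^\uparrow\to p_{j-1}/q_j=\omega_j/\omega_{j-1}$.

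Expanding the logarithms, the error equals $t^{-1}\sum_{j\le m}(Z_j^\uparrow-Z_j^\downarrow)/\kappa_j$, up to a term that is $o(t^{-1/2})$ in probability. The time average of the conditional variances of this martingale converges to a constant, so the martingale central limit theorem applies. A step crosses at most one link. The constant is therefore at most $\sum_{j\le m}2\kappa_j/\kappa_j^2=\sum_{j\le m}2/\kappa_j$.

For uniform increments, pair each step $u\to u+1$ of link $j$ with a step $u+1\to u$. Only $|H(j-1)-H(j)|=o(t)$ steps remain unpaired, so there are $t/(n+1)+o(t)$ pairs. Each pair adds to $A_j^\uparrow+A_j^\downarrow$ the amount
\[
a(\epsilon u)+1-a(\epsilon u+\epsilon)\ge1-\tanh(\epsilon/4)=\frac2{1+e^{\epsilon/2}} .
\]
Since $(A_j^\uparrow+A_j^\downarrow)/t\to\kappa_jr_j$, this gives $2/\kappa_j\le(1+e^{\epsilon/2})(n+1)r_j$. $\Box$

\section{Results for large systems}

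From now on $N$ is large and $\epsilon\ge1/N$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants unless stated otherwise.

\subsection{Two estimates}

Let $\phi_m(x)$ be the height of the card just above the first down-card of stack $m$ at height $\ge x$. The first estimate says that $\Phi_m$ is close to this simple map. For $W\ge N^3$, put
\[
b=\lceil40(1+1/\epsilon)\ln W\rceil,\qquad g_m=\Big\lceil\frac{40\ln W}{k_mq_m}\Big\rceil,\qquad B=4b,\qquad B_m=B+g_m+2 .
\]
Note that $\sum_mB_m\le W/8$. Let $G_W$ be the event that:
\begin{itemize}
\item[(a)] every card, at any height $y$, has $|\zeta|/\epsilon\le b+\max(|y|-W,0)$;
\item[(b)] within $[-W,W]$, every half-open interval of length $b$ contains an up-card of each stack $m<n$, and every one of length $g_m$ contains a down-card of stack $m$, for $m\ge1$.
\end{itemize}
Since $\Pb(|\zeta|>v)\le2e^{-v}$ and $p_m\ge1/2$ for $m<n$, a union bound gives $\Pb(G_W^c)\le W^{-20}$.

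\medskip\noindent{\bf Lemma 2.} {\em On $G_W$, for all links and all heights of modulus at most $W/2$,}
\begin{equation}\label{sand}
\phi_m(x-B)\le\Phi_m(x)\le\phi_m(x+B),\qquad|\Phi_m(x)-x|\le B_m,\qquad|\Psi_m(y)-y|\le B_m .
\end{equation}

\noindent{\em Proof.} Let $|x|\le3W/4$. Consider the last stay on the upper side before the lower card $x$ is read. During this stay the lower height has a value $x'\le x$. The stay ends with an accepted down-card at $y'=\Phi_m(x)-1/k_m$.

The stay was started by an up-card below $x$, whose reach is at most $x+b$ by (a). So it started at an upper height below $x+b$. The first down-card at height $\ge x+B$ lies below $W$ by (b), and its reach exceeds $x\ge x'$. The stay cannot go past that card, which proves the upper bound on $\Phi_m$.

Suppose next that $y'<x-B$. Since card $y'$ was accepted, (a) gives $x'<x-3b$. All lower cards in $[x-2b,x-b)$ were then read and rejected while the upper height was $\Phi_m(x)<x-3b$. But one of them is an up-card, and its reach is at least $x-3b$. This is a contradiction. So $y'$ is a down-card at height $\ge x-B$, which proves the lower bound.

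The last two inequalities follow from the first, from (b) and from (\ref{inv}). $\Box$

\medskip
On $G_W$, all entries of a profile through $(l,0)$ have modulus at most $W/8$. As $W\ge N^3$ is arbitrary, these entries have fourth moments $O(N^{12})$. I now fix $W=N^3$ and write $G=G_W$. By the Cauchy--Schwarz inequality, an event of probability $O(N^{-60})$, such as $G^c$, contributes $o(1)$ to the first and second moments considered below.

Let $F_m=\Phi_m\circ\dots\circ\Phi_1$, with $F_0$ the identity. For an integer $h>0$, put
\[
\Delta_m=F_m(h)-F_m(0).
\]
This is the height gained by level $m$ while level $0$ gains $h$. By covariance, $\E\Delta_m=h$.

Summing the bounds (\ref{sand}) over the links would be too crude. The second estimate shows that the contributions add in quadrature, despite the dependence between links.

\medskip\noindent{\bf Lemma 3.} {\em Let $s_j$ and $d_j\ge1$ be numbers of modulus at most $N^3$. Suppose that, outside an event of probability $O(N^{-60})$, one has $|\Phi_j(x)-x-s_j|\le d_j$ for all $j$ and all $|x|\le N^3/2$. Then, for $l\le m$,}
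\begin{equation}\label{quad}
\E(\Delta_m-\Delta_l)^2\le C\sum_{j>l}d_j^2 .
\end{equation}

\noindent{\em Proof.} Fix $m>l$. Let $Y_j=F_j(0)$, let ${\cal F}_j$ be generated by stacks $0,\dots,j$, and let $Z_j=\E[Y_m\mid{\cal F}_j]$. Note that $Y_j$ is ${\cal F}_j$-measurable.

For $j<m$, write $Y_m=T_j(Y_{j+1})$ with $T_j=\Phi_m\circ\dots\circ\Phi_{j+2}$, the identity if $j=m-1$. The map $T_j$ is nondecreasing and independent of ${\cal F}_j$. By covariance, $\E T_j(i)=i+\E T_j(0)$ for every integer $i$. Outside the exceptional events, $Y_{j+1}$ lies between the ${\cal F}_j$-measurable integers
\[
i_-=\lfloor Y_j+s_{j+1}-d_{j+1}\rfloor,\qquad i_+=\lceil Y_j+s_{j+1}+d_{j+1}\rceil ,
\]
and so $T_j(i_-)\le Y_m\le T_j(i_+)$. By independence, $T_j(i_\pm)$ also has fourth moment $O(N^{12})$. Taking conditional expectations gives
\[
Z_j=Y_j+c_j+e_j,\qquad c_j=s_{j+1}+\E T_j(0),\qquad\|e_j\|_2\le3d_{j+1}.
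\]
For $j=m$ the same holds with $c_m=e_m=0$.

Among ${\cal F}_{j-1}$-measurable variables, $Z_{j-1}$ is the closest to $Z_j$ in mean square. Therefore
\[
\|Z_j-Z_{j-1}\|_2\le\|Z_j-(Y_{j-1}+s_j+c_j)\|_2\le2d_j+\|e_j\|_2 .
\]
Martingale increments are orthogonal, and $Y_m-Y_l-c_l=Z_m-Z_l+e_l$. Hence $\E(Y_m-Y_l-c_l)^2\le C\sum_{j>l}d_j^2$. By covariance, $F_m(h)-F_l(h)-c_l$ obeys the same bound. Subtracting gives (\ref{quad}). $\Box$

\subsection{The error of the time average}

Let $\bar S(m)$ be the long-time average of $S(m;t)-S(0;t)$. This is the estimate proposed in \cite{T97}.

\medskip\noindent{\bf Theorem 2.} {\em For uniform increments and all $1\le m\le n$,}
\begin{equation}\label{bias}
\bar S(m)-\bar S(m-1)=\frac{\epsilon N}m+O\big((1+\epsilon)\ln N\big).
\end{equation}

\noindent{\em Proof.} The left side is $\epsilon/(n+1)$ times the sum over $l$ of $\E[H(m)-H(m-1)]$, taken in the profile through $(l,0)$. By Lemma 2, the $m$ terms with $l<m$ contribute $O(\epsilon mB_m/n)=O(\epsilon B)$.

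For $l\ge m$, let $\psi_m(y)$ be the height of the last down-card of stack $m$ strictly below $y$. Apply (\ref{sand}) at $x=\psi_m(y)-B$ and at $x=\psi_m(y)+B+1$, and use (\ref{inv}). This gives, on $G$,
\[
|\Psi_m(y)-\psi_m(y)|\le B+1 .
\]
Put $Y=\psi_{m+1}(H(m+1))$ if $l>m$, and $Y=0$ if $l=m$. Then $Y$ is independent of stack $m$, and $|H(m)-Y|\le B+1$ on $G$. By monotonicity, $H(m-1)$ lies between
\[
\psi_m(Y-B-1)-B-1\qquad\text{and}\qquad\psi_m(Y+B+1)+B+1 .
\]
Since $\E\psi_m(y)=y-1/q_m$, it follows that $\E[H(m)-H(m-1)]=1/q_m+O(B)$. These terms have total weight $1-m/(n+1)$, and $(1-m/(n+1))/q_m=N/m+O(1)$. Finally, $\epsilon B=O((1+\epsilon)\ln N)$. $\Box$

\medskip
By (\ref{db}), the true entropy differences are $O(\ln N)$. The error of $\bar S(m)$ is therefore
\[
\epsilon N\Big(1+\frac12+\dots+\frac1m\Big)+O\big((1+\epsilon)\,m\ln N\big).
\]
At fixed $\epsilon$, its maximum over $m$ is of exact order $N\ln N$; for the lower bound, take $m=\lfloor N/\ln N\rfloor$. Already at $m=1$ the error is asymptotic to $\epsilon N$ whenever $\epsilon N\gg\ln N$. Thus the error $O(\epsilon)$ reported in \cite{T97} cannot be uniform in $N$. The estimate (\ref{est}), computed from the same run, has no systematic error in the long-time limit.

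\subsection{The tunneling time}

A {\em tunneling}\/ is an arrival in the ground state opposite to the one last visited. Let $\tau$ be the long-run number of steps per tunneling. An {\em excursion}\/ is a stay of the walker outside level $0$, and I call it a {\em round trip}\/ if it reaches level $n$.

The magnetisation can change sign only through level $n$. On leaving that level, its sign is a fair coin, independent of the sequence of levels. So $\tau$ is twice the long-run number of steps per round trip.

For comparison, consider any fixed acceptance probabilities that depend on the levels only. Let $w_m$ be the stationary probability of level $m$, and $\alpha_m\le1$ the probability of accepting a move from $m$ to $m-1$. The commute time formula for birth-and-death chains and the Cauchy--Schwarz inequality give, as in the optimisation of \cite{THT},
\begin{equation}\label{static}
\tau=2\sum_{m=1}^n\frac1{w_mq_m\alpha_m}\ge2\Big(\sum_{m=1}^nq_m^{-1/2}\Big)^2=(4+o(1))N^2 .
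\end{equation}
If $S$ is frozen at the true entropy, the same formula gives $\tau=2(n+1)\sum_mr_m\sim N^2\ln N$. The adaptive algorithm is faster than both.

\medskip\noindent{\bf Theorem 3.} {\em Let the increments be uniform, and let $N\to\infty$ with $\epsilon=\epsilon_N\ge(\ln N)^8/N$; for instance, $\epsilon$ may be any constant. Then
\begin{equation}
\tau=(2+o(1))\,N^2 .
\end{equation}
For every $s\ge0$, the long-run fraction of round trips that last more than $sN^2$ steps tends to $1/\cosh^2s$.}

\smallskip\noindent{\em Proof.} Fix $\xi>0$, and put $h=\lfloor\xi N\rfloor$ and $M=\lceil(\ln N)^3\rceil$. By assumption, $B=O(N/(\ln N)^7)$.

\smallskip{\em Step 1: the lowest levels.} Let $f_m=\phi_m\circ\dots\circ\phi_1$, with $f_0$ the identity, and let $i\in\{0,h\}$. The point $x=f_{m-1}(i)$ is independent of stack $m$. With probability at least $1-2Bq_m$, that stack has no down-card in $[x-B,x+B)$. In this case (\ref{sand}) gives $\Phi_m(x)=\phi_m(x)$ on $G$. By induction on $m$,
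\[
\Delta_M=D_M:=f_M(h)-f_M(0)
\]
except with probability $O(BM^2/N)+\Pb(G^c)=o(1)$.

\smallskip{\em Step 2: the law of $D_M$.} This is a reflection argument of the Karlin--McGregor type \cite{KM}. Apply $\phi_m$ to two integers at distance $D$. The lower one advances by a geometric variable $E\ge1$ with $\Pb(E>k)=(1-q_m)^k$. If $E>D$, the two images coincide. Otherwise the upper one advances by an independent copy $E'$, and the new distance is $D'=D+\Lambda_m$, where $\Lambda_m=E'-E$. For a half-integer $z>0$, the lack of memory of $E$ and of $E'$ gives
\begin{align*}
\Pb(D'>z)&=\Pb(\Lambda_m>z-D)-(1-q_m)^D\,\Pb(\Lambda_m>z)\\
&=\Pb(\Lambda_m>z-D)-\Pb(\Lambda_m>z+D)=\Pb(|z+\Lambda_m|<D).
\end{align*}
The last equality uses the symmetry of $\Lambda_m$. The stacks are independent, so induction and symmetry yield
\begin{equation}\label{refl}
\Pb(D_M>z)=\Pb\big(|z+\Lambda_1+\dots+\Lambda_M|<h\big).
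\end{equation}

The variable $\Lambda_m/N$ has mean zero and variance at most $2/m^2$. For fixed $m$, its characteristic function tends to $(1+\theta^2/m^2)^{-1}$. The characteristic function of $\sum_{m\le M}\Lambda_m/N$ therefore tends to
\[
\prod_{m\ge1}\Big(1+\frac{\theta^2}{m^2}\Big)^{-1}=\frac{\pi\theta}{\sinh\pi\theta}.
\]
This belongs to the logistic law, whose distribution function is $a$. By Step 1 and (\ref{refl}), for every $z\ge0$, including $z=0$,
\begin{equation}\label{lim}
\Pb(\Delta_M>zN)\to a(z+\xi)-a(z-\xi).
\end{equation}

\smallskip{\em Step 3: the other levels.} By (\ref{tail}) and a union bound, Lemma 3 applies with $s_j=-u_j^*$ and
\[
d_j=C\Big(\sqrt{r_j\ln N/\epsilon}+r_j\ln N\Big).
\]
Since $r_j\le2N/j$, for all $m\ge M$,
\[
\E(\Delta_m-\Delta_M)^2\le C(\ln N)^2\Big(\frac N\epsilon+\frac{N^2}M\Big)=o(N^2).
\]
Moreover, $\E\sum_{m<M}\Delta_m=Mh=o(N^2)$. Hence, in probability,
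\[
\Delta_n=\Delta_M+o(N),\qquad\sum_{m\ge1}\Delta_m=\frac N2\,\Delta_M+o(N^2).
\]
Let $I_s$ be the indicator of the event that $\Delta_n>0$ and $\sum_{m\ge1}\Delta_m>sN^2$. Then (\ref{lim}) gives, for $s>0$,
\begin{equation}\label{I}
\E I_s\to a(2s+\xi)-a(2s-\xi).
\end{equation}
This also holds for $s=0$. The lower bound follows by letting $s\downarrow0$, and the upper bound holds because $\Delta_n>0$ implies $\Delta_M>0$.

\smallskip{\em Step 4: counting round trips.} Card $i$ of stack $0$ starts an excursion exactly when $\Phi_1(i+1)>\Phi_1(i)$. By (\ref{profile}), this excursion spends $F_m(i+1)-F_m(i)$ steps at level $m\ge1$.

Let $J$ count the excursions started by cards $0,\dots,h-1$. Let $J_s$ count those that are round trips lasting more than $sN^2$ steps. By covariance, $\E J_s=h\lambda_s$, where $\lambda_s$ is the long-run number of such round trips per visit to level $0$. If $J\le1$, then $J_s=I_s$. In all cases $|J_s-I_s|\le J$.

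The heights $\Phi_1(i)-1$, for $0\le i\le h$, carry down-cards and take $J+1$ distinct values. On $G$, (\ref{sand}) therefore gives $J\le J'$, where $J'$ is the number of down-cards of stack $1$ in $[-B,h+B)$. The variable $J'$ is binomial with parameters $h+2B$ and $1/N$. Thus
\[
|h\lambda_s-\E I_s|\le\E[J'(J'-1)]+h\,\Pb(G^c)\le\xi^2+o(1).
\]
Insert (\ref{I}), divide by $\xi$, and let first $N\to\infty$ and then $\xi\to0$. The result is
\[
N\lambda_s\to2a'(2s)=\frac1{2\cosh^2s}.
\]
Level $0$ receives the fraction $1/(n+1)$ of the time, so $\tau=2(n+1)/\lambda_0=(2+o(1))N^2$. The fraction of long round trips is $\lambda_s/\lambda_0\to1/\cosh^2s$. $\Box$

\medskip
The proof shows that the exponent $2$ does not come from a random walk in energy. It is set by the lowest levels, where the walker must wait for one of the few minority spins to be chosen. This is also why $\epsilon$ drops out of the limit.

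\subsection{Level-dependent increments}

The bottleneck can be removed by giving the lowest levels smaller increments, and hence more time. Non-flat target histograms are standard \cite{THT,LLC}. Lemma 3 suggests which one to take: the length of a round trip is governed by $(\sum_mk_m)\,(\sum_m(k_mq_m)^{-2})^{1/2}$, which is smallest for $k_m\propto q_m^{-2/3}$.

\medskip\noindent{\bf Theorem 4.} {\em Let $k_m=\lceil(N/(m+1))^{2/3}\rceil$. Then}
\begin{equation}
\tau\le C\,(1+1/\epsilon)\,N^{3/2}\ln N .
\end{equation}

\noindent{\em Proof.} Here $K\le CN$ and $1/(k_jq_j)\le2(N/j)^{1/3}$. By Lemma 2, Lemma 3 applies with $s_j=0$ and $d_j=B_j$. Take $l=0$, so that $\Delta_l=h$. Then
\[
\E(\Delta_n-h)^2\le C\sum_jB_j^2\le\sigma^2,\qquad\sigma:=C'(1+1/\epsilon)\sqrt N\ln N ,
\]
with an absolute constant $C'$. For $h=\lceil2\sigma\rceil$, Chebyshev's inequality gives $\Pb(\Delta_n>0)\ge3/4$. If $\Delta_n>0$, at least one round trip starts while level $0$ gains the height $h$. By the ergodic theorem, there are at least $3/(4h)$ round trips per unit height. One unit of height takes $K$ steps in the long run, so $\tau\le8hK/3$. $\Box$

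\medskip
Theorem 1 covers these increments, so the faster run still gives the exact entropy.

\section{Conclusion}

I have analysed the discrete-time FEMC algorithm on the infinite-range ferromagnet without sending the increment to zero. The results are:
\begin{description}
\item{(i)} The estimate (\ref{est}) converges to the true entropy for every $\epsilon>0$, with statistical error of order $t^{-1/2}$. The plain time average has the systematic error implied by (\ref{bias}).
\item{(ii)} For $\epsilon\ge(\ln N)^8/N$, the tunneling time is $(2+o(1))N^2$. Asymptotically, this beats exact entropy sampling by a factor $\frac12\ln N$, and every fixed ensemble by a factor of at least two. The limit law of the round trips has an exponential tail.
\item{(iii)} Level-dependent increments give a tunneling time $O(N^{3/2}\ln N)$ at fixed $\epsilon$, with the entropy still exact.
\end{description}
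Thill's fitted exponents, $2.10$, $2.07$ and $1.99$ for $\epsilon=10^{-3}$, $10^{-2}$ and $10^{-1}$, drift in the direction expected for a passage from $N^2\ln N$ to $N^2$. His systems are too small to meet the hypothesis of Theorem 3, and I make no claim about his prefactors.

Several questions remain open. I have not determined the tunneling time for $\epsilon<(\ln N)^8/N$, and I have no lower bound matching Theorem 4. The comparison (\ref{static}) concerns fixed ensembles and does not cover lifted, irreversible samplers \cite{VL}. Finally, all proofs use the fact that the proposal probabilities depend on the level alone. This fails for the two- and three-dimensional ferromagnets, about which nothing is proved here. Hidden variables of this kind are known to bias time averages \cite{JLZ}, and I do not expect (\ref{est}) to remain exact in their presence.

\end{document}
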